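\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\inte}{int}

\title[Overlapping triangles and boxes]{The boundaries of overlapping congruent triangles and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A40, 52A38; Secondary: 52A10, 52A22.}
\keywords{Fickett's problem, overlapping convex bodies, mixed area, Crofton formula, sections of the cube, relative isoperimetric inequality.}

\begin{document}

\begin{abstract}
For congruent convex bodies $A$, $B$ in $\R^n$ whose interiors meet, let $a$ be the measure of the part of $\p A$ in $B$, and $b$ that of the part of $\p B$ in $A$. In 1980 Fickett asked how large $a/b$ can be. We answer this question for triangles with a given smallest angle $\theta$: the ratio is at most $1+2\csc(\theta/2)$, and this is sharp for every $\theta<\pi/3$. For rectangular boxes the conjectured bound is $2n-1$, which is approached by boxes whose aspect ratio $\rho$ tends to $1$. Using a Crofton formula for random spheres, we obtain the bound $2n-3/4+3n(\rho-1)$. We also obtain the bound $37n$ for boxes of any shape.
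\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When two identical tiles overlap, how much more of the rim of the first can lie in the second than the other way around? What happens for two identical bricks which are allowed to penetrate each other? These questions were raised by Fickett \cite{fickett} in 1980, and are recorded in the collection of Croft, Falconer, and Guy \cite[Sec. A12]{cfg}. To state them precisely, say that convex bodies $A$, $B\subset\R^n$, $n\geq 2$, \emph{overlap} if their interiors meet, and set
$$
a:=|\p A\cap B|,\qquad b:=|\p B\cap A|,
$$
where $|\cdot|$ is the measure of the appropriate dimension. The problem is to bound $a/b$ when $A$ and $B$ are congruent, reflections being allowed. The conjectured answers were $\csc(\theta/2)$ for triangles with smallest angle $\theta$, and $2n-1$ for rectangular boxes. Here we find the correct answer for triangles, and make progress on boxes in all dimensions. The result for triangles is:

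\begin{thm}\label{thm:triangle}
For overlapping congruent triangles in $\R^2$ with smallest angle $\theta$,
\begin{equation}\label{eq:triangle}
\frac ab\leq 1+2\csc\frac\theta2.
\end{equation}
For each $\theta\in(0,\pi/3)$, the right hand side is the least possible constant.
\end{thm}

The remaining value $\theta=\pi/3$ corresponds to equilateral triangles, for which Nielsen and Powers \cite{np} showed in 2013 that the best constant is $2$, as Fickett predicted. Thus the best constant is now known for every $\theta$. It is discontinuous at $\pi/3$, where the right hand side of \eqref{eq:triangle} tends to $5$. That Fickett's prediction fails in general was discovered in 2012 by Rasskazova \cite{rasskazova}, who obtained a substitute for it for isosceles triangles whose smallest angle is at the apex. A general approach to the problem for polygons is described by Nikonorov and Nikonorova \cite{nn}.

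We turn now to boxes. For $n=2$ the conjectured bound $3$ was proved by Nikonorova \cite{nikonorova} in 2001. We know of no earlier bound for $n\geq 3$.

\begin{thm}\label{thm:box}
Let $A$, $B\subset\R^n$ be overlapping congruent boxes with edge lengths $w_1\leq\dots\leq w_n$, and set $\rho:=w_n/w_1$. Then
\begin{equation}\label{eq:cube}
\frac ab\leq 2n-\frac34+3n(\rho-1).
\end{equation}
Moreover, whatever the value of $\rho$,
\begin{equation}\label{eq:box}
\frac ab\leq 36\sum_{i=1}^n\frac{w_1}{w_i}+\sqrt n\leq 37n.
\end{equation}
\end{thm}

This theorem does not prove the conjectured bound $2n-1$, which remains open for $n\geq3$. The examples which approach that bound, however, may be taken with $\rho\to1$ (Section \ref{sec:examples}). In that limit \eqref{eq:cube} exceeds the conjectured value by only $1/4$, and so it is better than $95\%$ sharp for all $n\geq 3$. Further, \eqref{eq:box} confirms that the best constant for boxes grows linearly with $n$. In fact, for each box with distinct edge lengths, the first inequality in \eqref{eq:box} gives the supremum of $a/b$ up to an absolute factor.

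Theorem \ref{thm:triangle} follows from an observation about arbitrary convex polygons of equal area (Lemma \ref{lem:fractions}): if every side of $A$ has at least a certain fraction of its length in $B$, then some side of $B$ has at least that fraction in $A$. For Theorem \ref{thm:box}, the divergence theorem reduces the problem to bounding the volume of $A\cap B$ in terms of $b$. To do this we sweep out $A$ by random linear images of the sphere $\Sph^2$. The Pythagorean theorem shows that none of these fits in the interior of $B$, and a Crofton formula converts this fact into the required bound (Proposition \ref{prop:volume}). This yields \eqref{eq:cube}. For \eqref{eq:box} we cut $A$ into nearly cubical cells, and use inequalities of Hadwiger and Ball. The representation of the cube by random unit vectors in $\R^3$ is a known device, used for instance by K\"onig and Kwapie\'n \cite{kk}, and by K\"onig and Rudelson \cite{kr} to bound noncentral sections of the cube from below. The examples are given in Section \ref{sec:examples}, and Section \ref{sec:general} contains extensions to bodies which are not congruent.

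\section{Preliminaries: Mixed Areas and Random Spheres}

We write $h_K(u):=\max_{x\in K}\lan x,u\ran$ for the support function of a convex body $K$. For convex polygons $K$, $L\subset\R^2$ set
$$
[K,L]:=\sum_e |e|\,h_L(\nu_e),
$$
where $e$ ranges over the sides of $K$, and $\nu_e$ is the outward unit normal of $e$. This is twice the mixed area of $K$ and $L$ \cite[Sec. 5.1]{schneider}. In particular
\begin{equation}\label{eq:mixed}
[K,L]=[L,K]\qquad\text{and}\qquad [K,K]=2|K|.
\end{equation}
The only other planar fact we need is elementary.

\begin{lem}\label{lem:sides}
Suppose that two segments of lengths $p$, $q\geq0$ issue from a point at an angle $\gamma\in[\theta,\pi]$, where $\theta>0$. If $r$ is the distance between their other end points, then $p+q\leq r\csc(\theta/2)$.
\end{lem}
\begin{proof}
By the law of cosines, $r^2=(p+q)^2\sin^2(\gamma/2)+(p-q)^2\cos^2(\gamma/2)$.
\end{proof}

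When dealing with boxes we always take
$$
A=\prod_{i=1}^n[-w_i/2,w_i/2],\qquad w_1\leq\dots\leq w_n,
$$
and let $e_i$ be the standard basis of $\R^n$. Recall the theorem of Archimedes: if $\eta$ is uniformly distributed on $\Sph^2$, then its height along any axis is uniform on $[-1,1]$, and its longitude is uniform and independent of the height. Let $\xi_1,\dots,\xi_n$, $\eta$ be independent and uniform on $\Sph^2$, and write $\xi:=(\xi_1,\dots,\xi_n)$. For unit vectors $u\in\R^n$ set
$$
X=X(\xi,\eta):=\frac12\sum_i w_i\lan\xi_i,\eta\ran e_i\in\R^n,\qquad
N_u:=\frac12\sum_i w_i\lan e_i,u\ran\xi_i\in\R^3.
$$
For fixed $\xi$, the map $\eta\mapsto X$ traces a linear image of $\Sph^2$ in $A$, and
\begin{equation}\label{eq:height}
\lan X,u\ran=\lan N_u,\eta\ran.
\end{equation}
So the width of this image in the direction $u$ is $2\|N_u\|$.

\begin{lem}\label{lem:spheres}
The point $X$ is uniformly distributed in $A$. For every orthonormal basis $u_1,\dots,u_n$ of $\R^n$, and every $\xi$,
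\begin{equation}\label{eq:pythagoras}
\sum_j\big(2\|N_{u_j}\|\big)^2=\sum_i w_i^2.
\end{equation}
Further, for every unit vector $u$,
\begin{equation}\label{eq:moment}
\E\big[\,\|N_u\|^2\,\big|\,X\big]\leq\lan X,u\ran^2+\frac{w_n^2}{4}.
\end{equation}
\end{lem}
\begin{proof}
Given $\eta$, the numbers $\lan\xi_i,\eta\ran$ are independent and uniform on $[-1,1]$. This proves the first claim. The identity \eqref{eq:pythagoras} follows by expanding the squares, since $\sum_j\lan e_i,u_j\ran\lan e_k,u_j\ran=\delta_{ik}$. Finally, given $\eta$ and $X$, the components of the $\xi_i$ orthogonal to $\eta$ are independent, have mean zero, and have norm at most $1$. So the component of $N_u$ orthogonal to $\eta$ has conditional mean square at most $\sum_i w_i^2\lan e_i,u\ran^2/4\leq w_n^2/4$. Together with \eqref{eq:height} this gives \eqref{eq:moment}.
\end{proof}

Next we show that the boxes may be put in general position. Fix an orthonormal basis $u_1,\dots,u_n$. A box $B$ with edges parallel to this basis has $2n$ facets $F$, with outward normals $u_F\in\{\pm u_j\}$. It is determined by its \emph{support numbers} $h_F:=h_B(u_F)$, and the phrase ``almost every $B$'' will refer to Lebesgue measure on these $2n$ numbers. We call $B$ \emph{small} if it overlaps $A$, and its width in the direction $u_j$ is less than $w_j$ for every $j$.

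\begin{lem}\label{lem:generic}
Let $M\geq1$, and suppose that $a\leq Mb$ for almost every small box. Then $a\leq Mb$ for every box $B$ which overlaps $A$ and has width exactly $w_j$ in each direction $u_j$.
\end{lem}
\begin{proof}
The area of the facet of $A\cap B$ with a given outward normal depends continuously on the support numbers of $B$. If $A$ and $B$ have no facet hyperplane in common, it follows that $a$ and $b$ are continuous at $B$. Since $B$ is a limit of small boxes which satisfy the inequality, we are done in this case.

In general, let $c:=|\p A\cap\p B|$, and choose a vector $t$ which is not parallel to any facet. For small $\epsilon>0$ the previous case applies to both $B+\epsilon t$ and $B-\epsilon t$. Each facet of $A\cap B$ which lies in $\p A\cap\p B$ passes to $\p A$ under one of these translations, and to the boundary of the translated box under the other. Adding the two inequalities and letting $\epsilon\to0$, we obtain $2a-c\leq M(2b-c)$. As $M\geq1$, this yields $a\leq Mb$.
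\end{proof}

\section{The Estimate for Triangles: Proof of Theorem \ref{thm:triangle}}\label{sec:triangle}

Here we prove \eqref{eq:triangle}. Its sharpness will be shown in Section \ref{subsec:kite}. The main step holds for all convex polygons.

\begin{lem}\label{lem:fractions}
Let $A\neq B$ be overlapping convex polygons of equal area. Let $x_i$ be the fraction of the length of the $i^{th}$ side of $A$ which lies in $B$, and $y_j$ be the fraction of the $j^{th}$ side of $B$ which lies in $\inte A$. Then
$$
\min_i x_i\leq\max_j y_j.
$$
\end{lem}
\begin{proof}
Set $x:=\min x_i$, $y:=\max y_j$, and $P:=A\cap B$. We may assume that $x>0$. Let $\alpha_i$, $\beta_j$ be the sides of $A$, $B$, with outward unit normals $\nu_i$, $\mu_j$ respectively, and put
$$
D_i:=|\alpha_i|\big(h_B(\nu_i)-h_A(\nu_i)\big),\qquad
E_j:=|\beta_j|\big(h_A(\mu_j)-h_B(\mu_j)\big).
$$
Since $|A|=|B|$, \eqref{eq:mixed} shows that
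$$
\sum_i D_i=[A,B]-[A,A]=[B,A]-[B,B]=\sum_j E_j.
$$
Call this number $S$. Each $\alpha_i$ meets $B$, and so $D_i\geq0$. If all $D_i$ vanished, then $B\subset A$, which would force $A=B$. Hence $S>0$. Let $S_-:=\sum_j\max\{-E_j,0\}$, so that the positive $E_j$ add up to $S+S_-$.

We now compute $[P,A]-[P,B]$ in two ways. The boundary of $P$ consists of segments of lengths $x_i|\alpha_i|$ and $y_j|\beta_j|$, with outward normals $\nu_i$ and $\mu_j$. Therefore
$$
[P,A]-[P,B]=\sum_j y_jE_j-\sum_i x_iD_i\leq y(S+S_-)-xS.
$$
On the other hand, $P$ touches every side of $A$, so $[A,P]=[A,A]$. Further $h_P\leq\min\{h_A,h_B\}$, which gives $[B,P]\leq[B,B]-S_-$. By \eqref{eq:mixed} it follows that
$$
[P,A]-[P,B]\geq S_-.
$$
Comparing the last two displays, and using $y\leq1$, we obtain $xS\leq yS$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:triangle}]
We may assume that $A\neq B$. Keep the above notation, set $C:=\csc(\theta/2)$, and regard $\alpha_i$, $\beta_j$ as vectors oriented counterclockwise. If $L$ is the perimeter of $A$, then
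\begin{equation}\label{eq:split}
a=xL+\sum_i(x_i-x)|\alpha_i|.
\end{equation}
Since $\p A$ and $\p P$ are closed curves,
$$
\sum_i(x_i-x)\alpha_i=\sum_i x_i\alpha_i=-\sum_j y_j\beta_j.
$$
The vector on the right has length at most $b$. The sum on the left has at most two nonzero terms, which point along consecutive sides of $A$. So Lemma \ref{lem:sides} yields
\begin{equation}\label{eq:rest}
\sum_i(x_i-x)|\alpha_i|\leq Cb.
\end{equation}
Next let $s$ be the length of the shortest side of $B$. By Lemma \ref{lem:fractions},
\begin{equation}\label{eq:short}
xs\leq ys\leq b.
\end{equation}
The perimeter of $B$ is also $L$, so Lemma \ref{lem:sides} applied to $B$ gives $L\leq(1+C)s$. Thus $xL\leq(1+C)b$. Together with \eqref{eq:split} and \eqref{eq:rest}, this shows that $a\leq(1+2C)b$.
\end{proof}

\section{The Volume Common to Two Boxes}\label{sec:volume}

For a facet $F$ of a box $B$, let $w_F$ denote the width of $B$ in the direction $u_F$. The aim of this section is to prove:

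\begin{prop}\label{prop:volume}
For almost every small box $B$,
$$
|A\cap B|\leq\sum_F \min\left\{w_F,\;h_F+\sqrt{h_F^2+w_n^2/4}\right\}|F\cap A|.
$$
\end{prop}

We will prove the corresponding inequality on each random sphere, and then take the average. Set $N_F:=N_{u_F}$, $R_F:=\|N_F\|$, and
$$
\Omega=\Omega(\xi):=\{\eta\in\Sph^2 : X(\xi,\eta)\in B\}.
$$
By \eqref{eq:height}, $\Omega$ is obtained from $\Sph^2$ by deleting the open caps
$$
C_F:=\{\eta\in\Sph^2:\lan N_F,\eta\ran>h_F\}.
$$
If $|h_F|<R_F$, then $\p C_F$ is a circle. In that case we let $\phi_F$ be the fraction of this circle which lies in $\Omega$, and set $m_F:=\phi_F/(2R_F)$. Otherwise we set $m_F:=0$.

\begin{lem}[Crofton formula]\label{lem:crofton}
For almost every box $B$, and each facet $F$ of $B$, we have $R_F\neq|h_F|$ almost surely, and
$$
\E[m_F]=\frac{|F\cap A|}{|A|},\qquad
\E[R_F^2\,m_F]\leq\Big(h_F^2+\frac{w_n^2}4\Big)\E[m_F].
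$$
\end{lem}
\begin{proof}
By Fubini's theorem it suffices to fix $F$ and all support numbers other than $t=h_F$, and prove the claims for almost every $t$. The first claim holds because the distribution of $R_F$ has at most countably many atoms.

Let $Y$ be the infinite prism bounded by the $2n-2$ facet hyperplanes of $B$ which are not parallel to $F$. For $|t|<R_F$, let $m(t)$ be $1/(2R_F)$ times the fraction of the circle $\lan N_F,\eta\ran=t$ on which $X\in Y$. For other $t$ let $m(t):=0$. Then $m_F=m(h_F)$. Let $I$ be an interval, and $G$ be the event that $X\in Y$ and $\lan X,u_F\ran\in I$. Conditioning on $\xi$ and applying the theorem of Archimedes, we find that
$$
\E[1_G]=\int_I\E[m(t)]\,dt,\qquad
\E\big[(R_F^2-\lan X,u_F\ran^2)1_G\big]=\int_I\E\big[(R_F^2-t^2)m(t)\big]\,dt.
$$
Since $X$ is uniform in $A$, we also have
$$
\E[1_G]=\frac1{|A|}\int_I\big|\{x\in A\cap Y:\lan x,u_F\ran=t\}\big|\,dt.
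$$
Moreover $G$ depends only on $X$, so \eqref{eq:moment} shows that
$$
\E\big[(R_F^2-\lan X,u_F\ran^2)1_G\big]\leq \frac{w_n^2}{4}\,\E[1_G].
$$
As $I$ is arbitrary, the two remaining claims hold for almost every $t$.
\end{proof}

Let $\sigma$ be the uniform probability measure on $\Sph^2$.

\begin{lem}\label{lem:cover}
Let $B$ be a small box, and $\xi$ be such that $R_F\neq|h_F|$ for all $F$. Then
$$
\sigma(\Omega)\leq\sum_F\min\{w_F,\,h_F+R_F\}\,m_F.
$$
\end{lem}
\begin{proof}
Every term on the right is nonnegative, so we may assume that $\Omega\neq\emptyset$. Then each $C_F$ is either empty or is a cap bounded by a circle. By \eqref{eq:pythagoras}, $2\|N_{u_j}\|\geq w_j$ for some $j$. The width of $B$ in the direction $u_j$ is less than $w_j$. Hence $\Omega\neq\Sph^2$, and at least one cap is nonempty.

Let $\eta\in\Omega$. Choose a nonempty cap $C_F$ whose spherical distance from $\eta$ is least, and let $\eta'$ be a point of $\p C_F$ closest to $\eta$. We claim that $\eta'\in\Omega$. This is clear if $\eta'=\eta$. Otherwise, an open cap containing $\eta'$ would be closer to $\eta$ than $C_F$ is, which is impossible.

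Now $\eta$ and $\eta'$ lie on a common meridian with respect to the axis $N_F$. Further, since $X(\xi,\eta)\in B$,
$$
\max\{h_F-w_F,\,-R_F\}\leq\lan N_F,\eta\ran\leq h_F.
$$
Let $Z_F$ be the set of all points which satisfy these inequalities and lie on a meridian through $\p C_F\cap\Omega$. We have shown that the sets $Z_F$ cover $\Omega$. By the theorem of Archimedes,
$$
\sigma(Z_F)=\phi_F\,\frac{\min\{w_F,\,h_F+R_F\}}{2R_F},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Since $X$ is uniform in $A$, $\E[\sigma(\Omega)]=|A\cap B|/|A|$. So Lemmas \ref{lem:crofton} and \ref{lem:cover} give
$$
\frac{|A\cap B|}{|A|}\leq\sum_F\min\big\{w_F\E[m_F],\;h_F\E[m_F]+\E[R_Fm_F]\big\}.
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:crofton},
$$
\E[R_Fm_F]\leq\sqrt{h_F^2+w_n^2/4}\;\E[m_F].
$$
It remains to substitute $\E[m_F]=|F\cap A|/|A|$.
\end{proof}

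\section{Estimates for Boxes: Proof of Theorem \ref{thm:box}}\label{sec:box}

By Lemma \ref{lem:generic} we may assume that $B$ is a small box which satisfies the conclusion of Proposition \ref{prop:volume}, and has no facet hyperplane in common with $A$. Consider the vector field
$$
V(x):=\sum_i\frac{2x_i}{w_i}e_i.
$$
Its outward normal component along $\p A$ is $1$. Thus the divergence theorem on $A\cap B$ gives
\begin{equation}\label{eq:divergence}
a=2|A\cap B|\sum_i\frac1{w_i}-\sum_F\int_{F\cap A}\lan V,u_F\ran.
\end{equation}

\subsection{The nearly cubical case}
Here we prove \eqref{eq:cube}. Rescale so that $w_n=1$. Then $w_i\geq 1/\rho$, and $\sum 1/w_i\leq n\rho$. For $x\in A$, the $i^{th}$ coordinate of $V(x)-2x$ has absolute value at most $1-w_i\leq\rho-1$. So on $F\cap A$ we have
$$
\lan V,u_F\ran\geq 2h_F-\sqrt n\,(\rho-1).
$$
Inserting this and Proposition \ref{prop:volume} into \eqref{eq:divergence}, we obtain
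$$
a\leq\sum_F\big(f(h_F)+\sqrt n\,(\rho-1)\big)|F\cap A|,
$$
where
$$
f(h):=2n\rho\min\Big\{1,\;h+\sqrt{h^2+1/4}\Big\}-2h.
$$
If $F$ meets $A$, then $h_F\geq-\sqrt n/2$. We claim that in this range
$$
f(h)\leq2n\rho-\frac34.
$$
This is immediate for $h\geq3/8$. For $h\leq 3/8$ the minimum in the definition of $f$ is its second entry, and so $f$ is convex there. Hence it is enough to check the other end point:
$$
f\Big(-\frac{\sqrt n}2\Big)=n\rho\big(\sqrt{n+1}-\sqrt n\big)+\sqrt n\leq\frac32\rho\sqrt n\leq 2n\rho-\frac34,
$$
where we used $n\geq 2$ and $\rho\geq 1$. Since $\sum_F|F\cap A|=b$, we conclude that
$$
a\leq\Big(2n-\frac34+(2n+\sqrt n)(\rho-1)\Big)b,
$$
which implies \eqref{eq:cube}.

\subsection{Thin subsets of a cube}
For \eqref{eq:box} we need two known facts about the unit cube $Q:=[-1/2,1/2]^n$. The first is the relative isoperimetric inequality of Hadwiger \cite{hadwiger}: for every polytope $K\subset Q$,
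\begin{equation}\label{eq:hadwiger}
|\p K\cap\inte Q|\geq4|K|\big(1-|K|\big).
\end{equation}
The second is the theorem of Ball \cite{ball} that every hyperplane section of a unit cube, in any dimension, has measure at most $\sqrt2$. Inequality \eqref{eq:hadwiger} says little when $K$ nearly fills $Q$. The next lemma removes this defect for bodies of width less than $1$.

\begin{lem}\label{lem:thin}
Let $K\subset Q$ be a convex polytope which lies in a slab of width less than $1$. Then
$$
|K|\leq 9\,|\p K\cap\inte Q|.
$$
\end{lem}
\begin{proof}
By \eqref{eq:hadwiger} we may assume that $|K|>35/36$. Let $v=(v_1,\dots,v_n)$ be a unit normal of the slab, with $|v_1|=\max|v_i|$.

First suppose that $|v_1|\geq1/2$, and consider the chords of $Q$ parallel to $e_1$. Those which meet $\inte K$ have measure at least $|K|$. If a chord lies entirely in $K$, then $\sum_{i\geq2}v_ix_i$ belongs to a fixed interval of length less than $1-|v_1|$. There are no such chords if $|v_1|=1$. Otherwise Ball's theorem bounds their measure by
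$$
\frac{\sqrt2\,(1-|v_1|)}{\sqrt{1-v_1^2}}\leq\sqrt{\frac23}<\frac56<\frac67|K|.
$$
Every other chord through $\inte K$ meets $\p K\cap\inte Q$. Hence $|\p K\cap\inte Q|\geq|K|/7$, as desired.

It remains to show that $|v_1|<1/2$ is impossible. Suppose that it holds, and set
$$
W:=\Big\|\sum_i v_i\xi_i\Big\|^2,\qquad \tau_k:=\sum_i v_i^k.
$$
Then $\tau_6\leq\tau_4\leq1/4$. Apply Lemma \ref{lem:spheres} and \eqref{eq:height} to the box $Q$. Given $\xi$, the variable $\lan X,v\ran$ is uniform on an interval of length $\sqrt W$ centered at $0$. Since $K$ lies in a slab of width less than $1$, it follows that
\begin{equation}\label{eq:tail}
1-|K|\geq\E\big[\max\{1-W^{-1/2},0\}\big].
\end{equation}
It also follows that $\E[W^k]=(2k+1)\,\E[(2\lan X,v\ran)^{2k}]$. The uniform distribution on $[-1,1]$ has cumulants $1/3$, $-2/15$, $16/63$ of orders $2$, $4$, $6$. Thus
$$
\E[W]=1,\qquad \E[W^2]=\frac53-\frac23\tau_4,\qquad \E[W^3]=\frac{35}9-\frac{14}3\tau_4+\frac{16}9\tau_6.
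$$
Consequently
\begin{gather*}
\E[W(W-1)]=\frac23(1-\tau_4)\geq\frac12,\\
\E\Big[W(W-1)\Big(W-\frac{10}3\Big)\Big]=\frac{16}9(\tau_6-\tau_4)\leq0.
\end{gather*}
The function $\psi(t):=t^{-3/2}(1+\sqrt t)^{-1}$ is positive, decreasing, and convex, since both of its factors are. Let $\ell$ be its tangent line at $t=10/3$. For $t\geq1$ we have
$$
1-t^{-1/2}=t(t-1)\psi(t)\geq t(t-1)\ell(t),
$$
while $t(t-1)\ell(t)\leq0$ for $0\leq t\leq1$. As $\ell$ has negative slope, \eqref{eq:tail} now yields
$$
1-|K|\geq\E[W(W-1)\ell(W)]\geq\frac12\psi\Big(\frac{10}3\Big)>\frac1{36},
$$
because $(10/3)^2+(10/3)^{3/2}<18$. This contradicts $|K|>35/36$.
\end{proof}

\subsection{The general case}
Now we prove \eqref{eq:box}. Rescale so that $w_1=1$. Divide the $i^{th}$ edge of $A$ into $\lfloor w_i\rfloor$ equal parts, whose length $s_i$ lies in $[1,2)$. This partitions $A$ into congruent cells $Z$.

Map a cell $Z$ onto $Q$ by a translation followed by division of the $i^{th}$ coordinate by $s_i$. This map does not increase distances. Since $B$ is small, the image of $B\cap Z$ therefore lies in a slab of width less than $1$. Volumes are multiplied by $1/|Z|$, while the area of a facet with unit normal $\nu$ is multiplied by
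$$
\frac{\|(s_1\nu_1,\dots,s_n\nu_n)\|}{|Z|}\leq\frac2{|Z|}.
$$
So Lemma \ref{lem:thin} gives $|B\cap Z|\leq18\,|\p B\cap\inte Z|$. Summing over the cells, and restoring the scale, we obtain
\begin{equation}\label{eq:18}
|A\cap B|\leq18\,w_1b.
\end{equation}
Since $\|V\|\leq\sqrt n$ on $A$, \eqref{eq:box} follows from \eqref{eq:divergence} and \eqref{eq:18}. This completes the proof of Theorem \ref{thm:box}.

\begin{note}
The constant $18$ in \eqref{eq:18} is not optimal. The boxes in Section \ref{subsec:shift} show that it cannot be lowered below $1$. If it could be lowered to $1$, then \eqref{eq:divergence} would give $a/b\leq2n+\sqrt n$ for all congruent boxes.
\end{note}

\section{Near Maximizers for $a/b$}\label{sec:examples}

\subsection{Triangles}\label{subsec:kite}
Here we complete the proof of Theorem \ref{thm:triangle}. Fix $\theta<\pi/3$, and let $p$, $q$ be unit vectors at angle $\theta$. Let $A$ be the triangle with vertices $0$, $p$, $(1+\epsilon)q$, and $B$ be its mirror image, with vertices $0$, $(1+\epsilon)p$, $q$. For small $\epsilon>0$ the smallest angle of these triangles is $\theta$. Their sides opposite to $0$ cross transversely at a point $z$, and $A\cap B$ is the kite with vertices $0$, $p$, $z$, $q$. Set $c:=\|z-p\|=\|z-q\|$.

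Now translate $B$ by $-\delta(p+q)$, where $\delta>0$. Then the two sides of $B$ which issued from $0$ no longer meet $A$. So as $\delta\to0$, with $\epsilon$ fixed, we have $a\to2+c$ and $b\to c$. Next, as $\epsilon\to0$, $z\to(p+q)/2$ and $c\to\sin(\theta/2)$. Thus $a/b$ comes arbitrarily close to $1+2\csc(\theta/2)$.

\subsection{Boxes}\label{subsec:shift}
Suppose that $w_1<\dots<w_n$, and for small $\delta>0$ let
$$
A=\prod_{i<n}\Big[-\frac{w_i}2,\frac{w_i}2\Big]\times[0,w_n],\qquad
B=\prod_{i<n}\Big[-\frac{w_{i+1}}2,\frac{w_{i+1}}2\Big]\times[-\delta,w_1-\delta].
$$
These boxes are congruent, and only the top facet of $B$ meets $A$. Hence $b=w_1\cdots w_{n-1}$, and
$$
\frac ab=1+2(w_1-\delta)\sum_{i<n}\frac1{w_i}.
$$
This tends to the conjectured value $2n-1$ as $\delta\to0$ and $\rho\to1$.

For fixed edge lengths, the limit as $\delta\to0$ is at least $\sum_{i=1}^n w_1/w_i$. Further, the ratio $\sqrt n$ is attained for any box: let a small corner of $A$ enter $B$ through a facet which makes equal angles with the edges of $A$. So for every box with distinct edge lengths, the first inequality in \eqref{eq:box} is sharp up to a factor of $37$.

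\section{Generalizations}\label{sec:general}

\subsection{Triangles of equal area}
The relations \eqref{eq:split}, \eqref{eq:rest}, and \eqref{eq:short} use only that $A$ and $B$ have the same area. They yield:

\begin{thm}
Let $A$, $B$ be overlapping triangles of equal area. Let $L$ be the perimeter of $A$, $\theta$ be its smallest angle, and $s$ be the length of the shortest side of $B$. Then
$$
\frac ab\leq\frac Ls+\csc\frac\theta2.
$$\qed
\end{thm}

\subsection{Boxes of smaller diameter}
In Section \ref{sec:volume}, smallness was used only to show that $\Omega\neq\Sph^2$. By \eqref{eq:pythagoras}, this holds as soon as the diagonal of $B$ is shorter than that of $A$. So we have the following inequality, in which the boxes of Section \ref{subsec:shift} approach equality.

\begin{thm}
Let $A$, $B\subset\R^n$ be boxes, and suppose that the diameter of $B$ does not exceed that of $A$. Then
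$$
|A\cap B|\leq\sum_F w_F\,|F\cap A|,
$$
where $F$ ranges over the facets of $B$, and $w_F$ is the distance from $F$ to the opposite facet.
\end{thm}
\begin{proof}
By the above remark, the inequality holds for almost every box in the interior of $B$ with edges parallel to those of $B$. Choose a sequence of such boxes converging to $B$, and let $F_k$ be their facets converging to $F$. Since $A$ is closed, $\limsup|F_k\cap A|\leq|F\cap A|$. The volumes and widths converge, and so the inequality passes to the limit.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ball}
K.~Ball.
\newblock Cube slicing in $\R^n$.
\newblock {\em Proc. Amer. Math. Soc.}, 97(3):465--473, 1986.

\bibitem{cfg}
H.~T. Croft, K.~J. Falconer, and R.~K. Guy.
\newblock {\em Unsolved problems in geometry}.
\newblock Springer-Verlag, New York, 1991.

\bibitem{fickett}
J.~W. Fickett.
\newblock Overlapping congruent convex bodies.
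\newblock {\em Amer. Math. Monthly}, 87:814--815, 1980.

\bibitem{hadwiger}
H.~Hadwiger.
\newblock Gitterperiodische Punktmengen und Isoperimetrie.
\newblock {\em Monatsh. Math.}, 76:410--418, 1972.

\bibitem{kk}
H.~K\"onig and S.~Kwapie\'n.
\newblock Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors.
\newblock {\em Positivity}, 5(2):115--152, 2001.

\bibitem{kr}
H.~K\"onig and M.~Rudelson.
\newblock On the volume of non-central sections of a cube.
\newblock {\em Adv. Math.}, 360:106929, 2020.

\bibitem{np}
C.~Nielsen and C.~Powers.
\newblock Intersecting equilateral triangles.
\newblock {\em Forum Geom.}, 13:219--225, 2013.

\bibitem{nn}
Yu.~G. Nikonorov and Yu.~V. Nikonorova.
\newblock On an approach to J.~W. Fickett's problem on intersecting congruent polygons (in Russian).
\newblock {\em Vladikavkaz. Mat. Zh.}, 13(4):52--59, 2011.

\bibitem{nikonorova}
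Yu.~V. Nikonorova.
\newblock On one extremal problem on the Euclidean plane (in Russian).
\newblock {\em Mat. Tr.}, 4(1):111--121, 2001.

\bibitem{rasskazova}
N.~V. Rasskazova.
\newblock J.~W. Fickett's problem for isosceles triangles (in Russian).
\newblock {\em Vladikavkaz. Mat. Zh.}, 14(3):74--86, 2012.

\bibitem{schneider}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn--Minkowski theory}.
\newblock Cambridge University Press, Cambridge, second edition, 2014.

\end{thebibliography}

\end{document}
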